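\documentclass[reqno,english]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blow-ups for the half Laplacian up to the Sobolev exponent]{A Sharp Monotonicity Formula and Classification of Blow-ups for the Half Laplacian Heat Equation in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study nonnegative solutions of
$$u_t+(-\Delta)^{\frac12}u=u^p\quad\text{in }\R^n,\quad n\geq1 .$$
For radially nonincreasing solutions we prove that $\sup_r |u_r|/(ru^p)$ is nonincreasing in time when $p\leq\frac{n+1}{n-1}$. This fails for larger $p$. We deduce that, up to and including the Sobolev exponent, every nonconstant solution of this class which blows up is of type I and has the profile $\kappa(T-t+b|x|^2)^{-1/(p-1)}$ with $b>0$. Without any symmetry, and for $p\leq1+\frac1n$, we prove that all ancient solutions are independent of $x$ and that all blow-ups are asymptotic to the ODE. The proofs use maximum principles and no weighted energy.
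\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Much of the blow-up theory for
\begin{equation}\label{heat}
u_t-\Delta u=|u|^{p-1}u
\end{equation}
rests on the weighted energy of Giga and Kohn \cite{GK1,GK2}. Throughout we write
$$\beta=\frac1{p-1},\qquad \kappa=\beta^\beta,$$
so that $\kappa(T-t)^{-\beta}$ solves $u'=u^p$. A blow-up at time $T$ is of type I if $(T-t)^\beta\|u(\cdot,t)\|_\infty$ stays bounded, and of type II otherwise. Below the Sobolev exponent, Giga and Kohn proved that positive solutions of \eqref{heat} blow up with type I and follow the ODE at the self-similar scale. Merle and Zaag \cite{MZ} then proved that nonnegative ancient solutions with the type I bound do not depend on $x$. For radial solutions, intersection numbers give finer information, also at the critical exponent \cite{FHV,MM}. We refer to \cite{QS} for a full account.

This paper concerns the half heat equation
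\begin{equation}\label{eq}
u_t+\Lambda u=u^p,\qquad u\geq0,\qquad \Lambda=(-\Delta)^{\frac12},
\end{equation}
in $\R^n$. Here
$$\Lambda v(x)=P.V.\int_{\R^n}(v(x)-v(w))K(x-w)\,dw,\qquad K(x)=c_n|x|^{-n-1}.$$
The Fujita and Sobolev exponents of \eqref{eq} are
$$p_F=1+\frac1n,\qquad p_S=\frac{n+1}{n-1}\quad(p_S=\infty\text{ if }n=1).$$
We always assume $1<p<\infty$. Solutions are mild solutions which are bounded on compact time intervals.

Deng, Sire, Wei and Wu \cite{DSWW} began the Giga--Kohn program for the half Laplacian. They found an energy, weighted by the Poisson kernel, which is monotone for $n\leq4$ and $p<p_*(n)$. In that range, and under a decay assumption on $\nabla u$, they classified type I blow-ups of either sign and proved the type I bound for nonnegative solutions. Their numerical values give $p_*(n)\approx4.21,\ 1.60,\ 1.21,\ 1.06$ for $n=1,2,3,4$, whereas $p_S=\infty,\ 3,\ 2,\ \frac53$. Recently Sire, Wei, Wu and Ye \cite{SWWY} reached the Sobolev exponent for the different operator $(\partial_t-\Delta)^\sigma$. They point out that the results for the half Laplacian are not optimal, and ask whether their ideas apply to it.

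\subsubsection*{Main results}
Our first result is a monotonicity formula which holds in every dimension, exactly up to $p_S$. For a positive radial function put
$$B[u](t)=\sup_{r>0}\frac{|u_r(r,t)|}{r\,u(r,t)^p}\in[0,\infty].$$
\begin{theorem}\label{mono}
Let $n\geq1$, $1<p\leq p_S$, and let $u$ be a positive solution of \eqref{eq} which is radially nonincreasing in $x$. Then $B[u](t)$ is nonincreasing in $t$.
\end{theorem}
\begin{remark}\label{sharp}
For $p=p_S$, equation \eqref{eq} has the explicit solutions
\begin{equation}\label{explicit}
u(x,t)=\big(a(t)+b|x|^2\big)^{-\frac{n-1}2},\qquad a'=2\sqrt{ab}-\frac2{n-1},
\end{equation}
where $b>0$ is constant. Indeed, the harmonic extension of \eqref{explicit} is a multiple of a fundamental solution, which gives $\Lambda u=(n-1)\sqrt{ab}\,u^p$. Along these solutions $B[u]$ is constant. For $p>p_S$, Theorem \ref{mono} is false; see Remark \ref{fail}.
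\end{remark}
Next we give a Liouville theorem of Merle--Zaag type.
\begin{theorem}\label{liouville}
Let $n\geq1$ and let $u$ be a solution of \eqref{eq} in $\R^n\times(-\infty,0)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $1<p\leq p_F$;
\item[(ii)] $1<p\leq p_S$, $u$ is radially nonincreasing in $x$, and $\sup(-t)^\beta u<\infty$.
\end{enumerate}
Then $u\equiv0$ or $u=\kappa(T_0-t)^{-\beta}$ for some $T_0\geq0$.
\end{theorem}
By \eqref{explicit}, the bound in (ii) cannot be dropped when $p=p_S$.

We turn to the Cauchy problem for \eqref{eq} with data $0\leq u_0\in L^\infty(\R^n)$ and maximal existence time $T$. For radially nonincreasing data we determine the rate and the profile of every blow-up.
\begin{theorem}\label{radial}
Let $n\geq1$ and $1<p\leq p_S$. Let $u_0$ be radially nonincreasing and not constant, and suppose that $T<\infty$. Then there is $b_*\in(0,\infty)$ such that
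\begin{equation}\label{profile}
\lim_{t\to T}\ \sup_{x\in\R^n}\left|(T-t)^\beta u(x,t)-\kappa\Big(1+\frac{b_*|x|^2}{T-t}\Big)^{-\beta}\right|=0 .
\end{equation}
In particular the blow-up is of type I, also for $p=p_S$, and $(T-t)^\beta u(y(T-t),t)\to\kappa$ uniformly for $y$ bounded.
\end{theorem}
The profile lives at the scale $\sqrt{T-t}$, which is much larger than the self-similar scale $T-t$. In contrast with \eqref{heat}, it has no logarithmic correction and its coefficient is not universal: by scaling, every $b_*>0$ occurs.

Our last result needs no symmetry. For $p\leq p_F$, every nontrivial solution of the Cauchy problem blows up in finite time, by a theorem of Sugitani \cite{S}. We describe all of these blow-ups.
\begin{theorem}\label{fujita}
Let $n\geq1$, $1<p\leq p_F$ and $0\leq u_0\in L^\infty(\R^n)$, $u_0\not\equiv0$. Then, as $t\to T$,
$$(T-t)^\beta\|u(\cdot,t)\|_\infty\to\kappa,\qquad (T-t)^{\beta+1}\|u_t-u^p\|_{L^\infty(\R^n)}\to0 .$$
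Moreover, for each $x\in\R^n$,
\begin{equation}\label{limit}
\lim_{t\to T}(T-t)^\beta u(x+y(T-t),t)=0\ \text{ or }\ \kappa,
\end{equation}
uniformly for $y$ bounded.
\end{theorem}
No decay of $u$ or $\nabla u$ is assumed in these theorems. For nonnegative solutions, Theorem \ref{liouville}(i) and Theorem \ref{fujita} go beyond the range of \cite{DSWW} in every dimension $n\geq3$.

We do not settle the whole problem. Our results do not cover nonsymmetric solutions when $p_F<p\leq p_S$, sign-changing solutions, or other powers of the Laplacian.

\medskip
\noindent{\bf Main difficulties and ideas}: in self-similar variables the linear part of \eqref{eq} is not symmetric with respect to the Poisson kernel. This produces the error term which restricts both $n$ and $p$ in \cite{DSWW}. The classical intersection number argument is not available either. We replace these tools by two maximum principles.

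The first uses a coincidence special to the half Laplacian. The reaction $u'=u^p$ subtracts constants from $u^{1-p}$, and at $p=p_S$ this same power turns the steady states into paraboloids. We show that the linear flow cannot make $u^{1-p}$ steeper than a paraboloid. At a point of tangency we differentiate along a conformal vector field adapted to the tangent paraboloid. The nonlocal terms then reduce to two integrals, whose signs follow by reflection. One of them has the coefficient $\beta-\frac{n-1}2$, which is how $p_S$ enters. Comparison of $u_r$ with $ru^\gamma$ goes back to Friedman and McLeod \cite{FM}, who proved an inequality in the opposite direction for \eqref{heat}.

The second is a differential Harnack estimate, in the spirit of Li and Yau \cite{LY}, for the harmonic extension of $u$. This extension solves the problem with a dynamical boundary condition studied in \cite{AF}. We bound only the derivatives in directions which point into the half-space, because for these the convexity of $u^p$ has the right sign. The weights in the interior computation resemble those in Brunn--Minkowski inequalities for capacity \cite{CS}. Harnack inequalities for the linear fractional heat equation were obtained in \cite{WZ,DS} by reduction to the heat kernel.

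\section{Preliminaries: some regularity estimates}
We write $P_t=e^{-t\Lambda}$ for the Poisson semigroup, and fix $0<\gamma<\min\{1,p-1\}$.
\begin{lemma}\label{reg}
If $u$ solves \eqref{eq} in $\R^n\times(-2,0]$ and $u\leq M$, then
$$\|u\|_{C^{2,\gamma}(\R^n\times[-1,0])}\leq C(n,p,\gamma,M).$$
If $u>0$, then all the spatial derivatives of $u$ exist and are $C^1$ in $t$.
\end{lemma}
\begin{proof}
We use the interior estimates of \cite{FR} for bounded solutions of $v_t+\Lambda v=f$. If $f\in L^\infty$, then $v\in C^\gamma_{x,t}$. If $v,f\in C^\gamma_{x,t}$, then $v\in C^{1,\gamma}_{x,t}$. Together they give $u\in C^{1,\gamma}$, and hence $u^p\in C^{1,\gamma}$. The second estimate, applied to difference quotients, gives $u\in C^{2,\gamma}$.

If $u>0$ the nonlinearity is smooth, and we can iterate this argument for $\chi u$, with $\chi$ a spatial cut-off. The extra term $\Lambda((1-\chi)u)$ is smooth in $x$ in the interior of $\{\chi=1\}$.
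\end{proof}
Thus a bounded sequence of solutions has a subsequence converging in $C^2_{loc}$ to a solution. Along it $\Lambda u$ converges locally uniformly, and the harmonic extensions converge in $C^1_{loc}$ up to the boundary.

The equation is invariant under $u\mapsto\lambda^\beta u(\lambda x,\lambda t)$. So an ancient solution with $u\leq C_0(-t)^{-\beta}$ satisfies
\begin{equation}\label{hess}
|\nabla^2u|\leq C(-t)^{-\beta-2}.
\end{equation}
Duhamel's formula gives $u(t)\geq P_{t-t'}u(t')$, so nontrivial solutions are positive. If $T<\infty$, comparison with the ODE gives
\begin{equation}\label{lower}
\|u(\cdot,t)\|_\infty\geq\kappa(T-t)^{-\beta}.
\end{equation}

The next lemma is the standard rescaling argument of \cite{PQS}.
\begin{lemma}\label{univ}
Let $p\leq p_F$. There is $C=C(n,p)$ such that every solution of \eqref{eq} in $\R^n\times(t_1,t_2)$ satisfies
$$\|u(\cdot,t)\|_\infty^{p-1}\leq C/d(t),\qquad d(t)=\min\{t-t_1,t_2-t\}.$$
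\end{lemma}
\begin{proof}
Suppose not. After shrinking the intervals, we find solutions $u_k$ for which $d(t)m_k(t)$, where $m_k=\|u_k\|_\infty^{p-1}$, has a maximum larger than $2k$, attained at some $t_k$. Then $m_k\leq2m_k(t_k)$ for $|t-t_k|\leq k/m_k(t_k)$. Rescale by $\lambda=1/m_k(t_k)$ around a point $(x_k,t_k)$ where $u_k\geq\frac12\|u_k(\cdot,t_k)\|_\infty$. The limit is a bounded nontrivial solution defined for all time. This contradicts Sugitani's theorem \cite{S}.
\end{proof}

Now let $u_0$ be radially nonincreasing. Convolution with the Poisson kernel preserves this property, so by Picard iteration $u(\cdot,t)$ has it too. By Duhamel's formula, $u(\cdot,t)$ is the sum of $P_tu_0$ and a radially nonincreasing function. It is therefore nonconstant if $u_0$ is.

Put $q=-u_r/r\geq0$. By Lemma \ref{reg}, $q(\cdot,t)$ is bounded for $t>0$. For radial $f$ we have
\begin{equation}\label{hecke}
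P_t(x_1f)=x_1P_t^{(n+2)}f,
\end{equation}
where on the right $f$ is viewed as a radial function on $\R^{n+2}$. Indeed, $\Delta_n(x_1f)=x_1\Delta_{n+2}f$ gives this for the heat semigroup, and \eqref{hecke} follows by subordination. Since $\partial_1u=-x_1q$, the function $q$ is a mild solution of
\begin{equation}\label{qeq}
q_t+\Lambda q=pu^{p-1}q\quad\text{in }\R^{n+2}\times(0,T).
\end{equation}

Fix $t_0\in(0,T)$ and put $t'=t_0/2$. By \eqref{qeq}, $q(t_0)\leq CP^{(n+2)}_{t'}q(t')$, that is, $|u_r(t_0)|\leq C|\partial_rP_{t'}u(t')|$. The gradient of the Poisson kernel is bounded by $C/t'$ times the kernel, and $P_{t'}u(t')\leq u(t_0)$. Hence
\begin{equation}\label{init}
|u_r(r,t_0)|\leq C\min\{r,u(r,t_0)\}.
\end{equation}

\section{Monotonicity Formula and Proof of Theorem \ref{mono}}
For $a\in\R$ and $b>0$ define, on $\R^n$,
$$Q(w)=a+b|w|^2,\qquad Y(w)=(a-b|w|^2)e_1+2bw_1w,\qquad \sigma(w)=2bw_1 .$$
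The vector field $Y$ is conformal, and $Y(w)\cdot w=w_1Q(w)$. We need the infinitesimal form of the conformal covariance of $\Lambda$.
\begin{lemma}\label{conf}
Let $v\in C^{2,1}_{loc}(\R^n)$ satisfy $|v|+|w||\nabla v|\leq C|w|^{-\epsilon}$ for large $|w|$ and some $\epsilon>0$. Then
\begin{equation}\label{comm}
\Lambda\Big(Y\cdot\nabla v+\frac{n-1}2\sigma v\Big)=Y\cdot\nabla\Lambda v+\frac{n+1}2\sigma\Lambda v .
\end{equation}
\end{lemma}
\begin{proof}
Let first $v\in C_c^\infty$, with harmonic extension $V(W)$, $W=(w,y)$. Put $\hat Y=(a-b|W|^2)e_1+2bw_1W$. The symmetric part of $\nabla\hat Y$ is $\sigma I$, and $\Delta\hat Y=-2b(n-1)e_1$. Hence $\hat Y\cdot\nabla V+\frac{n-1}2\sigma V$ is harmonic. It is also bounded. Applying $-\partial_y$ at $y=0$ gives \eqref{comm}.

The general case follows by mollifying and cutting off at $|w|\sim R\to\infty$, because $|w|^{1-\epsilon}K(w)$ is integrable at infinity.
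\end{proof}

The following tangency lemma is the main step. For a smooth radial function $f$, the quotient $f_r/r$ is extended to $r=0$ by continuity.
\begin{lemma}\label{tangent}
Let $\mu>0$, $\mu\geq\frac{n-1}2$ and $b>0$. Let $v$ be smooth, bounded, positive and radially nonincreasing, and put
$$\zeta=v^{-1/\mu},\qquad H=\zeta^{\mu+1}\Lambda v .$$
Suppose that $\zeta_r/r\leq2b$ everywhere, with equality at some $r_0\geq0$. Then $H_r/r\leq0$ at $r_0$.
\end{lemma}
\begin{proof}
Take $a=\zeta(r_0)-br_0^2$, which may be negative. Then
$$0\leq\zeta_r\leq Q_r,\qquad \zeta\geq Q\ \text{ for }r\leq r_0,\qquad \zeta\leq Q\ \text{ for }r\geq r_0 .$$
Moreover $\zeta-Q$ vanishes at $r_0$ together with its first two derivatives. In Steps 1 and 2 we assume $r_0>0$.

\emph{Step 1: the exterior.} Let $\tilde\zeta=\zeta$ for $r\leq r_0$ and $\tilde\zeta=Q$ for $r\geq r_0$. Put $\tilde v=\tilde\zeta^{-\mu}$ and $g=v-\tilde v$. Both functions are in $C^{2,1}_{loc}$. The function $\tilde v$ is radially nonincreasing, and $g\geq0$ vanishes in $B_{r_0}$. For $|x|<r_0$,
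$$-\Lambda g(x)=\int_{|w|>r_0}g(w)K(x-w)\,dw .$$
This is nonnegative and radial. It is also subharmonic, because $\Delta K>0$ away from $0$. So it is nondecreasing in $|x|$, and so is $-\zeta^{\mu+1}\Lambda g$. Therefore
\begin{equation}\label{ext}
H_r(r_0)\leq\partial_r\big(\zeta^{\mu+1}\Lambda\tilde v\big)(r_0).
\end{equation}

\emph{Step 2: the conformal field.} At $x=r_0e_1$ we have $Y(x)=\zeta(r_0)e_1$ and $\sigma(x)=\zeta_r(r_0)$. Put
$$\delta=\mu-\frac{n-1}2\geq0,\qquad \Psi=Y\cdot\nabla\tilde v+\mu\sigma\tilde v .$$
By Lemma \ref{conf}, at the point $x$,
\begin{equation}\label{key}
\begin{aligned}
\zeta^{-\mu}\partial_r\big(\zeta^{\mu+1}\Lambda\tilde v\big)
&=Y\cdot\nabla\Lambda\tilde v+(\mu+1)\sigma\Lambda\tilde v\\
&=\Lambda\Psi+\delta\big(\sigma\Lambda\tilde v-\Lambda(\sigma\tilde v)\big)\\
&=\Lambda\Psi+2b\delta\,P.V.\int(w_1-r_0)\,\tilde v(w)K(x-w)\,dw .
\end{aligned}
\end{equation}
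Since $\tilde v$ is radially nonincreasing, reflection across $\{w_1=r_0\}$ shows that the last integral is nonpositive.

Using $Y\cdot w=w_1Q$, we find
$$\Psi(w)=\frac{w_1}{|w|}\,\frac{\mu\tilde v}{\tilde\zeta}\,\big(Q_r\tilde\zeta-Q\tilde\zeta_r\big).$$
The bracket vanishes for $r\geq r_0$. For $r<r_0$ it is nonnegative. Where $Q\geq0$ this follows from $\zeta\geq Q$ and $Q_r\geq\zeta_r\geq0$, and where $Q<0$ both of its terms are nonnegative. Thus $\Psi$ is odd in $w_1$, nonnegative for $w_1>0$, and zero at $x$. With $\bar w=w-2w_1e_1$ we get
$$\Lambda\Psi(x)=-\int_{w_1>0}\Psi(w)\big(K(x-w)-K(x-\bar w)\big)\,dw\leq0 .$$
Together with \eqref{ext} and \eqref{key}, this gives $H_r(r_0)\leq0$.

\emph{Step 3: the case $r_0=0$.} We must show that $\Delta H(0)\leq0$. Now $a>0$, and $g=v-Q^{-\mu}\geq0$ is smooth and radial, with $g=O(|w|^4)$. Hence
$$\Lambda g(0)=-\int gK\leq0,\qquad \Delta\Lambda g(0)=-\int g\,\Delta K\leq0,$$
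and so $\Delta(\zeta^{\mu+1}\Lambda g)(0)\leq0$.

The remaining part $\zeta^{\mu+1}\Lambda Q^{-\mu}$ agrees to second order at $0$ with $Q^{\mu+1}\Lambda Q^{-\mu}$. The latter is radially nonincreasing, by Step 2 applied to $v=Q^{-\mu}$ at every $r_0>0$. Its Laplacian at $0$ is therefore nonpositive.
\end{proof}

The quantity $B[u]$ is infinite when $u$ decays quickly, so we work with $u+c$. For $\mu,c>0$ define
\begin{equation}\label{bdef}
b_{\mu,c}(t)=\sup_{r>0}\frac{\partial_r(u+c)^{-1/\mu}}{2r}=\frac1{2\mu}\sup_{r>0}\frac{|u_r|}{r(u+c)^{1+1/\mu}},
\end{equation}
which is finite by Lemma \ref{reg}. Define also
$$G(s)=ps^{p-1}-\Big(1+\frac1\mu\Big)\frac{s^p}{s+c},\qquad G_{\mu,c}(t)=\max_{0\leq s\leq u(0,t)}G(s)\geq0 .$$
\begin{proposition}\label{gronwall}
Let $u$ be a positive, radially nonincreasing solution of \eqref{eq}. Let $\mu,c>0$ and $\mu\geq\frac{n-1}2$. Then, for $t_1<t_2$,
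\begin{equation}\label{bgrowth}
b_{\mu,c}(t_2)\leq b_{\mu,c}(t_1)\exp\int_{t_1}^{t_2}G_{\mu,c}(t)\,dt .
\end{equation}
Moreover,
\begin{equation}\label{center}
0\leq\Lambda u(0,t)\leq C(n,\mu)\,b_{\mu,c}(t)^{\frac12}\,(u(0,t)+c)^{1+\frac1{2\mu}}.
\end{equation}
\end{proposition}
\begin{proof}
Let $v=u+c$, and let $\zeta$ and $H$ be as in Lemma \ref{tangent}. Then $\mu\zeta_t=H-v^{-1-1/\mu}u^p$, and therefore
$$\partial_t\frac{\zeta_r}r=\frac1\mu\frac{H_r}r+G(u)\frac{\zeta_r}r .$$
Since $v\geq c$ and $\nabla u$ is bounded, $\zeta_r/r\to0$ as $r\to\infty$, locally uniformly in $t$. So, as long as $b=b_{\mu,c}$ is positive, the supremum in \eqref{bdef} is a maximum over a locally fixed compact interval. Hence $b$ is locally Lipschitz, and for almost every $t$ its derivative equals $\partial_t\zeta_r/(2r)$ at a maximum point. Lemma \ref{tangent} gives $b'\leq G_{\mu,c}\,b$, which proves \eqref{bgrowth}.

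For \eqref{center}, note that $v\geq(\zeta(0)+b|x|^2)^{-\mu}$, with equality at $x=0$. So $\Lambda v(0)$ is at most the half Laplacian of the right-hand side at $0$. By scaling, this equals $C(n,\mu)\,\zeta(0)^{-\mu}(b/\zeta(0))^{1/2}$.
\end{proof}

Since $1+1/\beta=p$, for $\mu=\beta$ we have $G(s)=pcs^{p-1}/(s+c)$. Hence
\begin{equation}\label{Gbound}
G_{\beta,c}(t)\leq
\begin{cases}
p\,c^{p-1},& p\leq2,\\
p\,c\,u(0,t)^{p-2},& p\geq2 .
\end{cases}
\end{equation}
For $\mu<\beta$, $G(s)$ is negative for large $s$, so $G_{\mu,c}$ is bounded independently of $u$. Note also that $p\leq p_S$ is equivalent to $\beta\geq\frac{n-1}2$.

\begin{proof}[Proof of Theorem \ref{mono}]
Apply \eqref{bgrowth} with $\mu=\beta$, and observe that $2\beta\,b_{\beta,c}(t_1)\leq B[u](t_1)$. By \eqref{Gbound}, the exponential factor tends to $1$ as $c\to0$. Letting $c\to0$ for each fixed $r$ gives $B[u](t_2)\leq B[u](t_1)$.
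\end{proof}
\begin{remark}\label{fail}
Let $p>p_S$ and $u_0=Q^{-\beta}$ with $Q=1+|x|^2$. The identity \eqref{key} holds with $\mu=\beta$ and $\Psi=0$. Now $\delta<0$, and the integral in \eqref{key} is negative. So $\partial_t\partial_r(u^{1-p})>0$ at $t=0$ for each $r>0$. Hence $B[u](t)>B[u](0)$ for small $t>0$.
\end{remark}

\section{Proof of Theorem \ref{liouville}: Classification of ancient solutions}
In both cases it is enough to prove that $u$ is independent of $x$, since $u$ then solves $u'=u^p$. We may assume $u>0$.

\begin{proof}[Proof of Theorem \ref{liouville} in case (ii)]
Let $t_1<0$, and take $\mu=\beta$ and $c=(-t_1)^{-\beta}$. By \eqref{hess},
$$b_{\beta,c}(t_1)\leq Cc^{-p}\|\nabla^2u(\cdot,t_1)\|_\infty\leq\frac C{-t_1}.$$
By \eqref{Gbound} and the identity $\beta(p-2)=1-\beta$, we have $\int_{t_1}^0G_{\beta,c}\,dt\leq C$, with $C$ independent of $t_1$. Proposition \ref{gronwall} now gives, for $t>t_1$,
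$$|u_r(r,t)|\leq\frac C{-t_1}\,r\,\big(u(r,t)+(-t_1)^{-\beta}\big)^p .$$
Letting $t_1\to-\infty$ we obtain $u_r\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville} in case (i)]
Here $\beta\geq n$. Let $\mathcal A$ be the set of all solutions in $\R^n\times(-\infty,0)$, including $0$. By Lemma \ref{univ} they satisfy $u\leq C_0(-t)^{-\beta}$, with $C_0=C_0(n,p)$. By Lemma \ref{reg}, $\mathcal A$ is compact in $C^2_{loc}$. It is invariant under spatial translations and under scaling.

\emph{Step 1: the Harnack quantity.} Fix $0<\epsilon\leq1$ and put $\mu=\beta+\epsilon>n$. For $u\in\mathcal A$, let $V(X,t)$, with $X=(x,y)\in\overline{\R^{n+1}_+}$, be the bounded harmonic extension of
$$v=u+\epsilon(-t)^{-\beta}.$$
It is $C^2$ in $(X,t)$ up to the boundary. In this proof $\nabla$ and $\Delta$ act in all $n+1$ space variables. The function $Z=V^{-1/\mu}$ satisfies
\begin{equation}\label{Zeq}
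\Delta Z=(\mu+1)\frac{|\nabla Z|^2}Z .
\end{equation}
For $\Xi=(\xi,\eta)\in\R^{n+1}$ with $\eta>0$, put
$$h(\Xi)=|\Xi|^{1+\frac1n}\eta^{-\frac1n}.$$
This function is homogeneous of degree one, and $h^{-n}$ is a multiple of the Poisson kernel. Hence
\begin{equation}\label{heq}
\Delta h=(n+1)\frac{|\nabla h|^2}h .
\end{equation}
The set $\mathcal D=\{|\Xi|^{n+1}\leq\eta\}=\{h\leq1\}\cup\{0\}$ is compact. Define
$$\Theta_\epsilon=\sup\Big\{(-t)^{1-\frac\beta\mu}\,\Xi\cdot\nabla Z(X,t)\ :\ u\in\mathcal A,\ X\in\overline{\R^{n+1}_+},\ t<0,\ \Xi\in\mathcal D\Big\}\geq0 .$$

The expression in braces is scale invariant, so we may restrict the supremum to $x=0$ and $t=-1$. There $|\nabla Z|\leq C_\epsilon/(1+y)$. So $\Theta=\Theta_\epsilon$ is finite. If it is positive, it is attained at some $u$, $X_0=(0,y_0)$, $t=-1$ and $\Xi_0=(\xi_0,\eta_0)$, with $h(\Xi_0)=1$. We assume $\Theta>0$ in Steps 2 and 3.

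\emph{Step 2: the maximum is on the boundary.} Suppose $y_0>0$. By homogeneity, the function
$$\Xi\cdot\nabla Z(X,-1)-\Theta h(\Xi)$$
has an interior maximum, equal to zero, at $(X_0,\Xi_0)$. At that point
$$\Xi_0\cdot\nabla Z=\Theta,\qquad \nabla Z=\Theta\nabla h,\qquad \nabla^2Z\,\Xi_0=0 .$$
For $\theta\in\R$, sum the second derivatives in the directions $(e_i,\theta e_i)$, $1\leq i\leq n+1$. This gives
$$\Xi_0\cdot\nabla\Delta Z+2\theta\Delta Z-\theta^2\Theta\Delta h\leq0 .$$
By \eqref{Zeq} and \eqref{heq},
$$\Xi_0\cdot\nabla\Delta Z=-(\mu+1)\frac{\Theta|\nabla Z|^2}{Z^2},\qquad \Theta\Delta h=(n+1)\frac{|\nabla Z|^2}\Theta .$$
Choosing $\theta=\Theta/Z$, we obtain $(\mu-n)\Theta|\nabla Z|^2/Z^2\leq0$. This is impossible, because $\mu>n$ and $\nabla Z\neq0$. Thus $y_0=0$.

\emph{Step 3: the boundary inequality.} Let $D=\partial_t-\partial_y$. By \eqref{eq}, $F=DV$ is the harmonic extension of $u^p+\beta\epsilon(-t)^{-\beta-1}$. At the maximum point, $X_0=0$ and $t=-1$, we have
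$$\nabla F=pu^{p-1}\nabla V+R\,e_{n+1},$$
where $R=pu^{p-1}\Lambda u-\Lambda(u^p)$. That is, with $u$ taken at time $-1$,
\begin{equation}\label{Rdef}
R=\int\Big(u(w)^p-u(0)^p-pu(0)^{p-1}\big(u(w)-u(0)\big)\Big)K(w)\,dw\geq0 .
\end{equation}
Also,
$$D(\Xi_0\cdot\nabla Z)=-\frac1\mu V^{-1-\frac1\mu}\Big(\Xi_0\cdot\nabla F-\Big(1+\frac1\mu\Big)\frac FV\,\Xi_0\cdot\nabla V\Big).$$
At the maximum, the $t$-derivative of $(-t)^{1-\beta/\mu}\,\Xi_0\cdot\nabla Z$ vanishes and its $y$-derivative is nonpositive. So $D$ applied to it is nonnegative, which means
\begin{equation}\label{bdry}
\frac{\eta_0}\mu\,v^{-1-\frac1\mu}R\leq A\,\Theta,
\end{equation}
where
$$A=pu^{p-1}-\Big(1+\frac1\mu\Big)\frac{u^p+\beta\epsilon}{u+\epsilon}-\Big(1-\frac\beta\mu\Big).$$
Since $p\beta=\beta+1$, this expression factors:
$$A=(u^{p-1}-\beta)\Big[\frac1\beta-\frac1\mu+\Big(1+\frac1\mu\Big)\frac\epsilon{u+\epsilon}\Big].$$

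The square bracket is positive, and $A\geq0$ by \eqref{bdry}. Hence $\kappa\leq u(0,-1)\leq C_0$ at the maximum point. With constants independent of $\epsilon$, it follows that
\begin{equation}\label{small}
A\leq C\epsilon,\qquad \Theta\leq C|\Xi_0|\,|\nabla U(0,-1)|,
\end{equation}
where $U$ is the harmonic extension of $u$. Now $|\nabla U(0,-1)|\leq C$ and $|\Xi_0|^{n+1}=\eta_0$, so $\Theta^{n+1}\leq C\eta_0$. Then \eqref{bdry} gives
\begin{equation}\label{final}
\Theta^nR\leq C\epsilon .
\end{equation}

\emph{Step 4: conclusion.} We claim that $\Theta_\epsilon\to0$ as $\epsilon\to0$. Otherwise $\Theta_{\epsilon_k}\geq c_0>0$ for a sequence $\epsilon_k\to0$. We may assume that the extremal solutions $u_k$ converge to some $u_\infty\in\mathcal A$. By \eqref{final}, $R_k\to0$. By Fatou's lemma in \eqref{Rdef} and the strict convexity of $s^p$, the function $u_\infty(\cdot,-1)$ is constant. Then $\nabla U_k(0,-1)\to0$, which contradicts \eqref{small}. This proves the claim.

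Finally, fix a positive $u\in\mathcal A$ and let $\epsilon\to0$ in the definition of $\Theta_\epsilon$. We get $\Xi\cdot\nabla U\geq0$ for all $\Xi\in\mathcal D$, and hence for all $\Xi$ with $\eta>0$. Letting $\eta\to0$ gives $\nabla_xU=0$.
\end{proof}

\section{Proof of Theorem \ref{radial}: Growth rate and profile for $1<p\leq p_S$}
Let $u$ be as in Theorem \ref{radial}. Put $t_0=T/2$ and $M(t)=u(0,t)$. By \eqref{lower}, $M(t)\to\infty$ as $t\to T$.
\begin{proposition}\label{rate}
We have $(T-t)^\beta M(t)\to\kappa$ as $t\to T$. Moreover,
\begin{equation}\label{grad}
|u_r|\leq Cr\,u^p\quad\text{for }0\leq r\leq1,\ t_0\leq t<T .
\end{equation}
\end{proposition}
\begin{proof}
Write $M'=(1-\varepsilon(t))M^p$, where $\varepsilon(t)=\Lambda u(0,t)/M(t)^p\geq0$. We first show that $\varepsilon(t)\to0$.

\emph{Case 1: $p\leq2$ or $p<p_S$.} If $p\leq2$, take $\mu=\beta$. Otherwise take
$$\max\Big\{\frac{n-1}2,\frac\beta2\Big\}<\mu<\beta .$$
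In both cases $G_{\mu,1}$ is bounded, so $b_{\mu,1}$ is bounded on $[t_0,T)$ by \eqref{bgrowth}. Then \eqref{center} gives
$$\varepsilon(t)\leq CM(t)^{\frac1{2\mu}-\frac1\beta}\to0 .$$

\emph{Case 2: $p=p_S>2$.} This means $n=2$ and $p=3$. Take $\mu=\beta=\frac12$. By \eqref{init}, treating $r\leq\rho$ and $r\geq\rho$ separately, we have for every $\rho>0$
$$c^2\,b_{\beta,c}(t_0)=\sup_{r>0}\frac{c^2|u_r(r,t_0)|}{r(u(r,t_0)+c)^3}\leq\frac{Cc^2}{u(\rho,t_0)^3}+\frac C\rho .$$
Hence $c^2b_{\beta,c}(t_0)\to0$ as $c\to0$.

Call $t$ a record time if $M(t)=\max_{[t_0,t]}M$. There are record times arbitrarily close to $T$. At a record time $t$, choose $c=1/M(t)$. By \eqref{Gbound}, $G_{\beta,c}\leq3$ on $[t_0,t]$. So, as $t\to T$ through record times,
$$b_{\beta,c}(t)\leq e^{3T}b_{\beta,c}(t_0)=o(M(t)^2).$$
By \eqref{center}, $\varepsilon(t)\leq Cb_{\beta,c}(t)^{1/2}/M(t)\to0$ along record times. In particular $M'>0$ at every record time close to $T$. The set of record times is closed, so all times close to $T$ are record times. Thus $\varepsilon(t)\to0$.

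In both cases $(M^{1-p})'\to-(p-1)$. Integrating over $(t,T)$ gives the first assertion.

This bound on $M$ and \eqref{Gbound} show that $G_{\beta,1}$ is integrable on $(t_0,T)$. By \eqref{bgrowth}, $|u_r|\leq Cr(u+1)^p$ on $[t_0,T)$. Finally, $u\geq P_tu_0$ is bounded below by a positive constant on $B_1\times[t_0,T)$. This gives \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Put $\phi=u^{p-1}$. By Proposition \ref{rate}, for $t_0\leq t<T$ we have $0\leq\phi\leq C/(T-t)$ and
\begin{equation}\label{phi}
|\phi(x,t)-\phi(x',t)|\leq\frac{C\,\big||x|^2-|x'|^2\big|}{(T-t)^2}\qquad\text{for }|x|,|x'|\leq1 .
\end{equation}
We treat $u$ and $q=-u_r/r$ together. Let $(f,d,\theta)$ be either $(u,n,1)$ or $(q,n+2,p)$, and view all radial functions as functions on $\R^d$. By \eqref{eq} and \eqref{qeq},
$$f_t+\Lambda f=\theta\phi f\quad\text{in }\R^d .$$
The function $f(\cdot,t_0)$ is bounded, continuous, nonnegative and not identically zero.

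Let $L_s$ be the Cauchy process in $\R^d$ started at $0$, and put $W(x,t)=\int_{t_0}^t\phi(x,t')\,dt'$. The Feynman--Kac formula gives
\begin{equation}\label{FK}
e^{-\theta W(x,t)}f(x,t)=\mathbb E\Big[f(x+L_{t-t_0},t_0)\,e^{\theta J(x,t)}\Big],
\end{equation}
where
$$J(x,t)=\int_0^{t-t_0}\big(\phi(x+L_s,t-s)-\phi(x,t-s)\big)\,ds .$$

Fix $\rho>0$, and let $t\to T$ with $|x|\leq\rho\sqrt{T-t}$. Since $\phi$ is largest at the origin, \eqref{phi} gives the deterministic bound
\begin{equation}\label{Jupper}
J(x,t)\leq C\rho^2(T-t)\int_0^\infty\frac{ds}{(T-t+s)^2}=C\rho^2 .
\end{equation}

Next, L\'evy's inequality gives
$$\mathbb P\Big(\sup_{s\leq2^{-k}}|L_s|>2^{-2k/3}\Big)\leq C2^{-k/3}.$$
By the Borel--Cantelli lemma, there is almost surely an $s_0>0$ such that $|L_s|\leq2s^{2/3}\leq\frac12$ for $s\leq s_0$. For such $s$, \eqref{phi} bounds the absolute value of the integrand of $J$ by
$$\frac{C|L_s|\,(|x|+|L_s|)}{(T-t+s)^2}\leq C\big(\rho s^{-5/6}+s^{-2/3}\big).$$
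For $s\geq s_0$ it is bounded by $C/s_0$. By dominated convergence, almost surely,
$$J(x,t)\to J_*=\int_0^{T-t_0}\big(\phi(L_s,T-s)-\phi(0,T-s)\big)\,ds,$$
and $J_*$ is finite.

Also $L_{t-t_0}\to L_{T-t_0}$ almost surely. By \eqref{Jupper} we may pass to the limit in \eqref{FK}:
$$e^{-\theta W(x,t)}f(x,t)\to A_f=\mathbb E\big[f(L_{T-t_0},t_0)\,e^{\theta J_*}\big]\in(0,\infty).$$
The limit does not depend on $\rho$. It is positive because $L_{T-t_0}$ has a positive density.

The factor $e^{pW}$ cancels in the quotient $q/u^p$. Therefore
$$\frac q{u^p}\to2b_*:=\frac{A_q}{A_u^p}\in(0,\infty)\quad\text{uniformly for }|x|\leq\rho\sqrt{T-t}.$$
Let $z=\beta u^{1-p}$, so that $u=\kappa z^{-\beta}$ and $z_r=rq/u^p$. By Proposition \ref{rate}, $z(0,t)=(1+o(1))(T-t)$. Integrating in $r$ gives
$$z(x,t)=(1+o(1))\big(T-t+b_*|x|^2\big)\quad\text{uniformly for }|x|\leq\rho\sqrt{T-t}.$$

This proves \eqref{profile} in that region. Both terms in \eqref{profile} are radially nonincreasing. So for $|x|\geq\rho\sqrt{T-t}$ both are at most $\kappa(1+b_*\rho^2)^{-\beta}+o(1)$. Since $\rho$ is arbitrary, \eqref{profile} follows.
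\end{proof}

\section{Proof of Theorem \ref{fujita}}
By Lemma \ref{univ}, $u\leq C(T-t)^{-\beta}$ for $t\geq T/2$. Let $x_k\in\R^n$ and $t_k\to T$ be arbitrary. Put $\lambda_k=T-t_k$ and
$$u_k(x,t)=\lambda_k^\beta\,u(x_k+\lambda_kx,\,T+\lambda_kt).$$
By Lemma \ref{reg}, a subsequence converges to a solution in $\R^n\times(-\infty,0)$. By Theorem \ref{liouville}(i), the limit is independent of $x$, and it is at most $\kappa$ at $t=-1$. Since the sequences were arbitrary, we conclude that
$$\limsup_{t\to T}\,(T-t)^\beta\|u(\cdot,t)\|_\infty\leq\kappa$$
and
\begin{equation}\label{flat}
(T-t)^{\beta+1}\big(\|\nabla u(\cdot,t)\|_\infty+\|\Lambda u(\cdot,t)\|_\infty\big)\to0 .
\end{equation}
Together with \eqref{lower}, this proves the first two assertions.

Now fix $x$, and put $w(s)=(T-t)^\beta u(x,t)$ with $s=-\ln(T-t)$. Then $w$ is bounded and nonnegative, and by \eqref{flat}
$$w'=w^p-\beta w+o(1)\quad\text{as }s\to\infty .$$
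For large $s$, any given level other than $0$ and $\kappa$ can be crossed in only one direction. Hence $w(s)$ converges, and its limit is a zero of $w^p-\beta w$. This is \eqref{limit} for $y=0$. The gradient bound in \eqref{flat} gives the same limit uniformly for $y$ bounded. \qed

\begin{thebibliography}{99}
\bibitem{AF} H. Amann and M. Fila, A Fujita-type theorem for the Laplace equation with a dynamical boundary condition, \emph{Acta Math. Univ. Comenian.} 66 (1997), 321--328.
\bibitem{CS} A. Colesanti and P. Salani, The Brunn--Minkowski inequality for $p$-capacity of convex bodies, \emph{Math. Ann.} 327 (2003), 459--479.
\bibitem{DS} M. Dembny and M. Sier\.z\k{e}ga, A sharp Harnack bound for a nonlocal heat equation, arXiv:2303.08186.
\bibitem{DSWW} B. Deng, Y. Sire, J. Wei and K. Wu, Classification of blow-ups and monotonicity formula for half Laplacian nonlinear heat equation, \emph{Calc. Var. Partial Differential Equations} 60 (2021); arXiv:2002.01138.
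\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, Regularity theory for general stable operators: parabolic equations, \emph{J. Funct. Anal.} 272 (2017), 4165--4221.
\bibitem{FHV} S. Filippas, M. A. Herrero and J. J. L. Vel\'azquez, Fast blow-up mechanisms for sign-changing solutions of a semilinear parabolic equation with critical nonlinearity, \emph{Proc. R. Soc. Lond. A} 456 (2000), 2957--2982.
\bibitem{FM} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985), 425--447.
\bibitem{GK1} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 297--319.
\bibitem{GK2} Y. Giga and R. V. Kohn, Characterizing blowup using similarity variables, \emph{Indiana Univ. Math. J.} 36 (1987), 1--40.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.
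\bibitem{MM} H. Matano and F. Merle, On nonexistence of type II blowup for a supercritical nonlinear heat equation, \emph{Comm. Pure Appl. Math.} 57 (2004), 1494--1541.
\bibitem{MZ} F. Merle and H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, \emph{Comm. Pure Appl. Math.} 51 (1998), 139--196.
\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations, \emph{Indiana Univ. Math. J.} 56 (2007), 879--908.
\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.
\bibitem{SWWY} Y. Sire, J. Wei, K. Wu and Z. Ye, Giga--Kohn-type results for the fully fractional heat equation, arXiv:2607.16785.
\bibitem{S} S. Sugitani, On nonexistence of global solutions for some nonlinear integral equations, \emph{Osaka J. Math.} 12 (1975), 45--51.
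\bibitem{WZ} F. Weber and R. Zacher, Li--Yau inequalities for general non-local diffusion equations via reduction to the heat kernel, arXiv:2012.12974.
\end{thebibliography}

\end{document}
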